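\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{op}{Open Problem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quasim\"obius boundary values in Banach spaces]{On quasim\"obius
boundary values of coarsely quasihyperbolic maps in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Uniform domain, tame domain, quasim\"obius map, CQH
homeomorphism, boundary values, broken tube}

\begin{abstract}
Let $f:D\to D'$ be a CQH homeomorphism between domains in real Banach
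spaces, with quasim\"obius boundary values. We prove that $f$ is
quasim\"obius relative to $\partial D$ whenever $D$ is tame. This was
known for uniform $D$. Tame domains also include all convex domains, all
$\varphi$-uniform domains and all domains in finite-dimensional spaces.
We show that the statement fails for general domains, even for a self-map
of a domain in $\ell^1$ with identity boundary values. We also construct
a relatively quasim\"obius map of a uniform domain onto a nonuniform one,
which answers a question of V\"ais\"al\"a from 1999 in the negative.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

In V\"ais\"al\"a's theory of quasiconformality in Banach spaces
\cite{V1,V2,V5}, the quasihyperbolic metric takes the place of the modulus
of path families. A basic problem is to decide when quasihyperbolic control
of a map, together with control of its boundary values, gives control in
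the norm. We study this problem for coarsely quasihyperbolic (CQH) maps.
The classes of maps are defined in Section \ref{sec-2}.

Throughout, $E$ and $E'$ are real Banach spaces of dimension at least $2$,
and $D\varsubsetneq E$, $D'\varsubsetneq E'$ are domains. Closures and
boundaries are taken in $E\cup\{\infty\}$ and $E'\cup\{\infty\}$. We write
$d_D(x)=\dist(x,\partial D)$ and
$$k_D(x,y)=\inf_\alpha\int_\alpha\frac{|dz|}{d_D(z)},\qquad
j_D(x,y)=\log\Big(1+\frac{|x-y|}{\min\{d_D(x),d_D(y)\}}\Big),$$
where $\alpha$ runs over the rectifiable arcs from $x$ to $y$ in $D$.

\begin{defin}
$D$ is \emph{$c$-uniform} if any $x,y\in D$ are the endpoints of an arc
$\alpha\subset D$ such that $\ell(\alpha)\le c|x-y|$ and
$\min\{\ell(\alpha[x,z]),\ell(\alpha[z,y])\}\le c\,d_D(z)$ for
$z\in\alpha$.
\end{defin}

Huang, Li, Vuorinen and Wang solved V\"ais\"al\"a's problem
\cite[7.19]{V2} as follows.

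\begin{Thm}[{\cite[Theorem 1.1]{HLVW}}]\label{A}
Let $D$ be uniform and let $f:D\to D'$ be CQH. Then, quantitatively, $D'$
is uniform if and only if $f$ extends to a homeomorphism
$\overline D\to\overline{D'}$ which is QM rel $\partial D$.
\end{Thm}

Using the description of uniform domains by Gromov hyperbolicity, Zhou and
Ponnusamy weakened the condition on $f$.

\begin{Thm}[{\cite{ZP}}]\label{B}
In Theorem \ref{A}, ``QM rel $\partial D$'' may be replaced by ``QM on
$\partial D$''.
\end{Thm}

Thus, on a uniform domain, a CQH map with QM boundary values is QM rel
$\partial D$. Related results in \cite{LVW,ZP} and
\cite[Proposition 3.13]{LRYZ} also require uniformity. On the other hand,
for quasiconformal maps in $\R^n$, V\"ais\"al\"a \cite{VU} passed from
quasisymmetric boundary values to quasisymmetry without such an
assumption. This suggests the following question.

\begin{op}\label{P1}
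Is a CQH map of an arbitrary domain $D$ QM rel $\partial D$ as soon as it
extends to a homeomorphism of the closures which is QM on $\partial D$?
\end{op}

V\"ais\"al\"a asked whether the other hypothesis of Theorem \ref{A} is
needed.

\begin{op}[{\cite[13.2.10]{V5}}]\label{P2}
Let $D$ be uniform, and let a homeomorphism
$f:\overline D\to\overline{D'}$ with $f(D)=D'$ be QM rel $\partial D$.
Must $D'$ be uniform?
\end{op}

Zhou and Rasila \cite{ZR} showed that $D'$ is then diameter uniform, and
that it is uniform if it is also natural.

We answer both questions. Our positive result concerns the following class.

\begin{defin}
Let $\psi:[0,\infty)\to[1,\infty)$ be increasing. We call $D$
\emph{$\psi$-tame} if, for every $t$, any set of more than $\psi(t)$ points
of $D$ with mutual $j_D$-distances at most $t$ contains two points at
$k_D$-distance at most $\psi(t)$.
\end{defin}

Every $\varphi$-uniform domain, that is, every domain with
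$k_D\le\varphi(j_D)$ for an increasing function $\varphi$, is tame. This
covers uniform domains and convex domains. If $\dim E=n<\infty$, then
\emph{every} domain is tame with $\psi(t)=(1+4e^{2t})^n$. Indeed, points
$x_i$ with mutual distances $j_D\le t$ and $k_D>1$ lie in
$B(x_1,e^td_D(x_1))$ and are at least $e^{-t}d_D(x_1)/2$ apart, and we may
compare volumes.

\begin{thm}\label{T1}
Suppose that $D$ or $D'$ is $\psi$-tame, and that $f:D\to D'$ is
$(M,C)$-CQH and extends to a homeomorphism
$\overline f:\overline D\to\overline{D'}$. Then the following conditions
are quantitatively equivalent:
\begin{enumerate}
\item $\overline f$ is $\eta$-QM on $\partial D$;
\item $\overline f$ is $\eta_1$-QM rel $\partial D$.
\end{enumerate}
If $(1)$ holds, there is $\kappa=\kappa(\psi,M,C,\eta)$ such that one can
take $\eta_1(t)=\kappa\max\{t^\kappa,t^{1/\kappa}\}$, and
\begin{equation}\label{jj}
j_D(x,y)/\kappa-1\le j_{D'}(f(x),f(y))\le\kappa\,j_D(x,y)+\kappa
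\qquad(x,y\in D).
\end{equation}
If moreover $f$ is FQC, then $\overline f$ is QM on all of $\overline D$,
quantitatively.
\end{thm}

\begin{cor}\label{C1}
Let $f:D\to D'$ be CQH and extend to a homeomorphism of the closures which
is QM on $\partial D$. If $D$ is tame, $\varphi$-uniform for some
$\varphi$, or uniform, then $D'$ has the same property, quantitatively.
\end{cor}

The last case of the corollary is the new implication in Theorems \ref{A}
and \ref{B}; the converse is \cite[Theorem 7.9]{V2}. Our proof uses neither
Gromov hyperbolicity of $D$ nor moduli. Without a condition on the domain
the theorem is false, so Open Problem \ref{P1} has a negative answer.

\begin{thm}\label{T2}
There are a domain $D\varsubsetneq\ell^1$ and a CQH homeomorphism
$f:D\to D$ which extends by the identity of $\partial D$ to a
homeomorphism of $\overline D$, but is not QM rel $\partial D$.
\end{thm}

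The answer to Open Problem \ref{P2} is negative as well. Hence the CQH
hypothesis cannot be removed from Theorem \ref{A}.

\begin{thm}\label{T3}
In a separable Hilbert space there are bounded domains $D$, $D'$ and a
homeomorphism $f:\overline D\to\overline{D'}$ with $f(D)=D'$ such that $D$
is uniform, $D'$ is not uniform, and for some $L$,
$$|x-b|/L\le|f(x)-f(b)|\le L|x-b|\qquad(x\in\overline D,\ b\in\partial D).$$
In particular, $f$ is QM rel $\partial D$.
\end{thm}

We do not claim that the map in Theorem \ref{T2} is FQC, and we leave Open
Problem \ref{P1} undecided for that smaller class.

Section \ref{sec-2} collects definitions and auxiliary results. The three
theorems are proved in Sections \ref{sec-3}, \ref{sec-4} and \ref{sec-5},
respectively.

\section{Preliminaries}\label{sec-2}

\subsection{The quasihyperbolic metric}
We use the following standard estimates without further comment:
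$$k_D(x,y)\ge j_D(x,y)\ge\Big|\log\frac{d_D(x)}{d_D(y)}\Big|,\qquad
k_D(x,y)\le\log\frac{d_D(x)}{d_D(x)-|x-y|},$$
the second for $|x-y|<d_D(x)$. Two points of a sphere of radius $r$ can be
joined on the sphere by an arc of length at most $4r$.

\begin{Thm}[{\cite[Theorem 6.16]{V2}}]\label{U}
Quantitatively, $D$ is uniform if and only if $k_D\le a\,j_D+b$ for some
constants $a$ and $b$.
\end{Thm}

We call $z\in D$ \emph{annular with center} $a\in\partial D\setminus
\{\infty\}$ if $D$ contains the shell $\{y:r/2<|y-a|<2r\}$, where
$r=|z-a|$.

\begin{lem}\label{deep}
Let $x\in D$ and $d=d_D(x)$.

$(1)$ For $T>0$ there is $y\in D$ with $k_D(x,y)\le T+1$ and
$d_D(y)\le e^{-T}d$.

$(2)$ For $t\ge1$ and $0<\delta\le1/100$, one of the following holds.
\begin{itemize}
\item[(a)] There are $a\in\partial D$ and $z\in D$ with $|a-x|\le2d$,
$|z-a|=d/2$, $k_D(x,z)\le1$ and $\{y:d/4<|y-a|<td\}\subset D$. In
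particular, $z$ is annular with center $a$.
\item[(b)] There are $y_1,y_2\in D$ with $|y_1-y_2|\ge d/5$ and
$$k_D(x,y_i)\le K(t,\delta),\qquad d_D(y_i)\le\delta d,\qquad
|y_i-x|\le(t+2)d.$$
\end{itemize}
\end{lem}

\begin{proof}
For $0<\delta<1$, choose $a\in\partial D$ with $|a-x|\le(1+\delta/2)d$, and
$y_1\in[x,a]$ with $|y_1-a|=\delta d$. Then $k_D(x,y_1)\le\log(2/\delta)$,
which gives (1). For (2), take $z\in[x,a]$ with $|z-a|=d/2$. If (a) fails,
the shell in (a) contains a point $b\notin D$. Join $z$ to $b$ in the
shell, first along a sphere and then radially, by a path of length at most
$(t+2)d$. Let $y_2$ be its first point with $d_D(y_2)=\delta d$. Then (b)
holds with $K=1+(t+2)/\delta$.
\end{proof}

\subsection{Classes of maps}
We write $x'=f(x)$. A homeomorphism $f:D\to D'$ is \emph{$(M,C)$-CQH} if
$$(k_D(x,y)-C)/M\le k_{D'}(x',y')\le Mk_D(x,y)+C .$$
It is \emph{$\varphi$-FQC}, for a homeomorphism $\varphi$ of $[0,\infty)$,
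if $k_{f(G)}(x',y')\le\varphi(k_G(x,y))$ in every subdomain $G\subset D$,
and likewise for $f^{-1}$.

Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f$ is
\emph{$\eta$-quasisymmetric (QS) rel $A$} if $|y-x|\le t|z-x|$ implies
$|y'-x'|\le\eta(t)|z'-x'|$ whenever $x\in A$ or $y,z\in A$. The cross ratio
of $Q=(a,x,y,b)$ is
$$\tau(Q)=\frac{|a-x|\,|y-b|}{|a-y|\,|x-b|},$$
where factors containing $\infty$ are omitted. The map is
\emph{$\eta$-quasim\"obius (QM) rel $A$} if $\tau(fQ)\le\eta(\tau(Q))$
whenever $a,b\in A$ or $x,y\in A$. When $A$ is the whole space we omit
``rel $A$''. These properties pass quantitatively to inverse maps.

Put $\langle Q\rangle=\min\{|a-x|,|y-b|\}/\min\{|a-y|,|x-b|\}$. By Bonk and
Kleiner \cite[Lemma 3.3]{BK},
$\langle Q\rangle\le3\max\{\tau(Q),\tau(Q)^{1/2}\}$. Interchanging $x$ and
$y$ gives $\tau(Q)\le\max\{3\langle Q\rangle,9\langle Q\rangle^2\}$. If $f$
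is $\eta$-QS rel $A$, then $\langle fQ\rangle\le\eta(\langle Q\rangle)$ for
the quadruples above. So QS rel $A$ implies QM rel $A$, and control
functions of power type remain of power type.

The inversion $u(x)=x/|x|^2$ satisfies (see \cite{VQ})
$$\frac{|x-y|}{3|x||y|}\le|u(x)-u(y)|\le\frac{3|x-y|}{|x||y|},$$
so it is $81t$-QM. If $0\notin D$, then $d_D(x)\le|x|$, and the left
inequality gives $d_{uD}(u(x))\ge d_D(x)/(6|x|^2)$. Consequently
\begin{equation}\label{inv}
k_{uD}(u(x),u(y))\le18k_D(x,y),\qquad j_{uD}(u(x),u(y))\le2j_D(x,y)+3.
\end{equation}
Since $u=u^{-1}$, inversion preserves tameness and uniformity of such
domains, as well as the CQH and FQC properties of maps, quantitatively.

\subsection{Infinite-dimensional manifolds}
A \emph{manifold} is a separable metrizable space locally homeomorphic to
$\ell^2$. Open sets in separable infinite-dimensional Banach spaces, and
their products with intervals, are manifolds. Approximation of maps always
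refers to an arbitrary open cover of the target. A closed set $A\subset X$
is a \emph{$Z$-set} if the identity of $X$ can be approximated by maps into
$X\setminus A$. A \emph{$Z$-embedding} is an embedding onto a $Z$-set. We
need the following classical results, due mainly to Anderson, McCharen,
Henderson and Ferry; see \cite{AM,Fe} and the book \cite{Sa}.

\begin{Thm}\label{top}
Let $X$ and $Y$ be manifolds.
\begin{enumerate}
\item Every map $X\to Y$ can be approximated by $Z$-embeddings. A $Z$-set
in $Y$ which is a manifold has an open collar.
\item Every fine homotopy equivalence $X\to Y$ can be approximated by
homeomorphisms. Examples are the projection $Y\times\R\to Y$ and the
collapse of a mapping cylinder onto its base.
\item Suppose that the inclusion of a $Z$-set $A\subset Y$ is homotopic to
a $Z$-embedding $g$, each track of the homotopy lying in a member of an
open cover $\mathcal U$. Then $g$ extends to a homeomorphism of $Y$ which
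is close to the identity with respect to the fourth star of $\mathcal U$.
\item If $X$ and $Y$ are contractible, every homeomorphism between $Z$-sets
of $X$ and $Y$ extends to a homeomorphism $X\to Y$.
\end{enumerate}
\end{Thm}

The next lemma is a bounded version of the familiar telescope swindle. A
homotopy in $D$ is \emph{bounded} if its tracks have uniformly bounded
$k_D$-diameter.

\begin{lem}\label{swindle}
Let $E$ be separable and infinite-dimensional. Suppose that $g:D\to D$ is
continuous, that $k_D(g(x),g(y))\le Mk_D(x,y)+C$, and that $g\circ g$ is
boundedly homotopic to the identity. Then there is a CQH homeomorphism
$f:D\to D$ such that $f$ and $f^{-1}$ are at bounded $k_D$-distance from
$g$.
\end{lem}

\begin{proof}
All approximations are taken so close that the two maps are joined by
segments of quasihyperbolic length at most $1$. By Theorem \ref{top}(1) we
may assume that $g$ is a $Z$-embedding. Take disjoint copies
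$W_n=D\times[n,n+1]$, $n\in\mathbb Z$, and form a space $W$ by gluing
$(x,n+1)\in W_n$ to $(g(x),n+1)\in W_{n+1}$. The gluing is along collared
sets, so $V_n=W_n\cup W_{n+1}$ is a manifold. Its two \emph{ends}, the top
faces of $W_{n-1}$ and of $W_{n+1}$, are disjoint $Z$-sets of $V_n$
parametrized by $D$.

The collapse $V_n\to W_{n+1}$ can be approximated by homeomorphisms. On the
two ends its $D$-component is $g\circ g$ and the identity, respectively.
Apply Theorem \ref{top}(3) to the union of the images of the ends, with a
cover by sets (quasihyperbolic ball of a fixed radius)$\times$(interval).
We obtain a homeomorphism $V_n\to D\times[n,n+2]$ which equals
$x\mapsto(x,n)$ and $x\mapsto(x,n+2)$ on the ends. Its $D$-component is at
bounded distance from that of the collapse, uniformly in $n$.

The maps with even $n$, and those with odd $n$, fit together to
homeomorphisms $H_0,H_1:W\to D\times\R$. At $(x,t)\in W_n$, one of their
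$D$-components is at bounded distance from $x$ and the other from $g(x)$.
As $g\circ g$ is at bounded distance from the identity, the $D$-component
of $H_1H_0^{-1}(x,t)$ is at bounded distance from $g(x)$. Conjugating
$H_1H_0^{-1}$ by a homeomorphism $D\times\R\to D$ close to the projection
gives $f$. Since $f\circ f$ is at bounded distance from the identity,
$f^{-1}$ is at bounded distance from $f$, hence from $g$. Therefore $f$ is
CQH.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{sec-3}

\noindent{\bf Basic assumption.}
We assume condition (1) of Theorem \ref{T1} and write $f$ for
$\overline f$. Passing to $f^{-1}$ if necessary, we let $D$ be tame. After
translations and inversions in boundary points, we may assume by
\eqref{inv} that $\infty\in\partial D$ and $f(\infty)=\infty$. Then $f$ is
QS on $\partial_0D=\partial D\setminus\{\infty\}$. We write $d(x)=d_D(x)$,
$d'(x)=d_{D'}(x')$, $k=k_D$ and $k'=k_{D'}$.

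\smallskip
\noindent{\bf Constants.}
The constants $\mu,\mu_1,\mu_2,\ldots\ge1$ depend only on
$(\psi,M,C,\eta)$. The symbol $\theta(t)$ denotes a constant which depends
also on $t$ and may change from line to line.

\smallskip
The main point is Lemma \ref{key}, which finds a boundary point that is
close to $x$ and whose image is close to $x'$. Tameness is used only in
Lemma \ref{step}. All the other lemmas of this section hold for $f^{-1}$ as
well.

\subsection{Several lemmas}

\begin{lem}\label{ann}
Let $z'$ be annular in $D'$ with center $a'$. If $b\in\partial_0D$ and
$|b'-a'|\le|z'-a'|/2$, then $|b-z|\le\mu_1d(z)$.
\end{lem}

\begin{proof}
Put $r=|z'-a'|$ and $N'=\{y:3r/4\le|y-a'|\le3r/2\}$. All points of $N'$ are
within $k'$-distance $20$ of $z'$. Hence $N=f^{-1}N'$ lies in a closed ball
$B=\overline B(z,\mu_1d(z))$ and has positive distance from $\partial D$.
In particular, $N$ is closed in $E$.

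Let $\phi:D\to[0,1]$ be continuous, with $\phi(x)=0$ for
$|x'-a'|\le3r/4$ and $\phi(x)=1$ for $|x'-a'|\ge3r/2$. The function
$e^{2\pi i\phi}$ equals $1$ outside $N$, so it extends continuously by $1$
to $E$. As $E$ is simply connected and $D$ is connected, the extension is
$e^{2\pi i\tilde\phi}$ for a continuous real function $\tilde\phi$ with
$\tilde\phi=\phi$ on $D$. On the connected set $E\setminus B$, $\tilde\phi$
is a constant integer. This integer is $1$, because $D$ is unbounded and
$f(\infty)=\infty$. Since $b$ is a limit of zeros of $\phi$, we get
$b\in B$.
\end{proof}

\begin{lem}\label{step}
For every $x\in D$ there is $y\in D$ with $k(x,y)\le\mu_2$ such that either
$y'$ is annular, or $d(y)\le d(x)/2$ and $d'(y)\le d'(x)/2$.
\end{lem}

\begin{proof}
Let $K=K(1,1/100)$ be as in Lemma \ref{deep}, let $L=MK+C$, and let $n$ be
a large integer depending only on the data. We may assume that no annular
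point of $D'$ lies within $k'$-distance $nK+1$ of $x'$. Repeated use of
Lemma \ref{deep}(2) in $D'$ then gives a binary tree of points $x_s$,
indexed by the words $s$ in $\{1,2\}$ of length at most $n$, with root $x$
and with
$$k(x_s,x_{si})\le L,\qquad d'(x_{si})\le\frac{d'(x_s)}{100},$$
$$|x'_{si}-x'_s|\le3d'(x_s),\qquad |x'_{s1}-x'_{s2}|\ge\frac{d'(x_s)}5 .$$
The images of all descendants of $x_{si}$ lie within $d'(x_s)/20$ of
$x'_{si}$. So descendants of $x_{s1}$ and of $x_{s2}$ have images at least
$d'(x_s)/10$ apart. Using $k'\ge j_{D'}$, we obtain:
\begin{itemize}
\item[$(*)$] two nodes of level at least $2n_1$ with different ancestors of
level $n_1$ have images at $k'$-distance at least $n_1$.
\end{itemize}

We claim that some node $x_s$ of level $n$ has $d(x_s)\le e^{n/M}d(x)$.
Suppose not. For a branch $x=y_0,y_1,\dots,y_n$ of the tree put
$$v(l)=\log\frac{d(y_l)}{d(x)}-\frac l{2M},$$
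and choose $l$ with $v(l)$ maximal, as in the proof of Pliss's lemma. Since
$Ll\ge v(l)\ge v(n)>n/(2M)$, we have $l\ge n/(2ML)$. Also
$d(y_i)\le e^{-(l-i)/(2M)}d(y_l)$ for $i\le l$, whence
\begin{equation}\label{carrot}
|y_l-x|\le e^L\sum_{i<l}d(y_i)\le2Me^Ld(y_l).
\end{equation}
Let $n_1=\lfloor n/(4ML)\rfloor$, and do this for one branch through each
node of level $n_1$. We get $2^{n_1}$ nodes of level at least $2n_1$
satisfying \eqref{carrot}. The values of $\log d$ at these nodes lie in an
interval of length $2Ln$. So at least $2^{n_1}/(2Ln+1)$ of them have values
of $d$ within a factor $e$ of each other. By \eqref{carrot} their mutual
$j_D$-distances are at most $\log(1+4Me^{L+1})$, which is independent of
$n$. By $(*)$ their mutual $k$-distances are at least $(n_1-C)/M$. For
large $n$ this contradicts tameness, and the claim follows.

Apply Lemma \ref{deep}(1) in $D$ at this node $x_s$, with $T=n/M+1$. The
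resulting point $y$ satisfies $d(y)\le d(x)/e$ and
$d'(y)\le e^{n+2M+C}100^{-n}d'(x)$. The latter is at most $d'(x)/2$ for
large $n$.
\end{proof}

\begin{lem}\label{key}
For every $x\in D$ there is $c=c(x)\in\partial_0D$ with
$$|c-x|\le\mu_3d(x)\quad\text{and}\quad|c'-x'|\le\mu_3d'(x).$$
\end{lem}

\begin{proof}
Iterate Lemma \ref{step}, starting from $x_0=x$. As long as the second
alternative occurs, we get points $x_i$ with $d(x_i)\le2^{-i}d(x)$,
$d'(x_i)\le2^{-i}d'(x)$ and $k(x_i,x_{i+1})\le\mu_2$. The distances
$|x_{i+1}-x_i|$ and $|x'_{i+1}-x'_i|$ are then bounded by geometric
sequences. If the process never stops, take $c=\lim x_i$. Otherwise we
reach $y$ such that $k(x_i,y)\le\mu_2$ and $y'$ is annular, with center
$c'$, say. Then $|c'-y'|\le2d'(y)$, and $|c-y|\le\mu_1d(y)$ by Lemma
\ref{ann}.
\end{proof}

\begin{lem}\label{dich}
For $x\in D$ and $t\ge1$, one of the following holds.
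\begin{itemize}
\item[(a)] Every $b\in\partial_0D$ with $|b-x|\le t\,d(x)$ satisfies
$|b'-x'|\le\mu_4d'(x)$.
\item[(b)] There are $c_1,c_2\in\partial_0D$ with $|c_1-c_2|\ge d(x)/10$,
$|c_i-x|\le\theta(t)d(x)$ and $|c_i'-x'|\le\theta(t)d'(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{deep}(2) with $t+3$ in place of $t$ and
$\delta=1/(100\mu_3)$. In its first case, $|b-a|\le(t+2)d(x)$ forces
$|b-a|\le d(x)/4$. Lemma \ref{ann} for $f^{-1}$ then gives (a), with
$\mu_4$ independent of $t$. In its second case take $c_i=c(y_i)$.
\end{proof}

\begin{lem}\label{near}
Let $x\in D$, $t\ge1$, and let $a,b\in\partial_0D$ lie within $t\,d(x)$ of
$x$. Then:
\begin{enumerate}
\item $|a'-x'|\le\theta(t)d'(x)$;
\item if $|a-b|\ge d(x)/t$, then $d'(x)\le\theta(t)|a'-b'|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We need only consider case (b) of Lemma \ref{dich}. There
$|a-c_1|\le\theta(t)|c_2-c_1|$. Quasisymmetry gives
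$|a'-c_1'|\le\theta(t)|c_2'-c_1'|\le\theta(t)d'(x)$.

(2) Choose $y$ with $d(y)\le d(x)/(4t\mu_4)$ and $k(x,y)\le\theta(t)$. By
(1), $a'$ and $b'$ lie within $t_1d'(y)$ of $y'$, where $t_1=\theta(t)$.
Apply Lemma \ref{dich} to $f^{-1}$, $y'$ and $t_1$. Case (a) would give
$|a-b|\le2\mu_4d(y)<d(x)/t$. So there are $c_1,c_2$ with
$|c_1'-c_2'|\ge d'(y)/10$ and $|c_i-a|\le\theta(t)|a-b|$. By quasisymmetry,
$d'(x)\le\theta(t)|c_1'-c_2'|\le\theta(t)|a'-b'|$.
\end{proof}

\begin{lem}\label{power}
There is $\eta_0(t)=\mu_5\max\{t^{\mu_5},t^{1/\mu_5}\}$ such that, for
$a\in\partial_0D$ and finite points $x,y\in\overline D$,
$$|y-a|\le t|x-a|\quad\text{implies}\quad|y'-a'|\le\eta_0(t)|x'-a'|.$$
\end{lem}

\begin{proof}
By continuity, let $x,y\in D$. Put $\alpha(x)=\log|x-a|$ and
$\alpha'(x)=\log|x'-a'|$. We first show that
\begin{equation}\label{al}
|\alpha(x)-\alpha(y)|\le1\quad\text{implies}\quad
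|\alpha'(x)-\alpha'(y)|\le\mu .
\end{equation}
Let $r=|x-a|$. If the shell $\{z:r/10<|z-a|<10r\}$ misses $\partial D$,
then it lies in $D$ and $k(x,y)$ is bounded. Now \eqref{al} follows from
$|\alpha'(x)-\alpha'(y)|\le k'(x',y')$.

Otherwise the shell contains some $b\in\partial_0D$. It suffices to show
that $|z'-a'|$ is comparable to $|b'-a'|$ for every $z\in D$ with
$1/30\le|z-a|/|b-a|\le30$. Let $t_0=\max\{2\mu_3,\theta(2\mu_3)\}$, with
$\theta$ from Lemma \ref{near}(1) for $f^{-1}$. If $|z-a|\le t_0d(z)$, then
both quantities are comparable to $d'(z)$ by Lemma \ref{near}. If
$|z-a|>t_0d(z)$, then $|z'-a'|>2\mu_3d'(z)$. For $c=c(z)$, both
$|c-a|/|z-a|$ and $|c'-a'|/|z'-a'|$ then lie in $[1/2,3/2]$, and
quasisymmetry on $\{a,b,c\}$ gives the assertion. This proves \eqref{al}.

Since $\alpha(D)=\alpha'(D)=\R$, \eqref{al} and its analogue for $f^{-1}$
give
\begin{equation}\label{al2}
|\alpha(x)-\alpha(y)|/\mu-1\le|\alpha'(x)-\alpha'(y)|
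\le\mu|\alpha(x)-\alpha(y)|+\mu .
\end{equation}
Suppose that $\alpha(x)\le\alpha(y)$ but $\alpha'(x)>\alpha'(y)$. Choose
$y_n\in D$ with $y_0=y$ and $\alpha(y_n)=\alpha(y)+n$. Then
$\alpha'(y_n)\to\infty$ in steps of size at most $\mu$, so
$|\alpha'(y_n)-\alpha'(x)|\le\mu$ for some $n$. By \eqref{al2},
$n\le\mu(\mu+1)$, and so $\alpha'(x)-\alpha'(y)\le3\mu^3$. Together with
\eqref{al2}, this proves the lemma.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}
Clearly (2) implies (1). Assume (1), and let $a,b\in\partial_0D$ and
$|x-a|\le t|x-b|$. Then $|a-b|\le(1+t)|x-b|$, so Lemma \ref{power} gives
$$|x'-a'|\le(1+\eta_0(1+t))|x'-b'|.$$
If $t\le1/2$, then $|x-a|\le2t|a-b|$, and so
$|x'-a'|\le\eta_0(2t)\eta_0(2)|x'-b'|$. Hence $f$ is QS rel $\partial_0D$
with a control function of power type. As $f(\infty)=\infty$, this gives
(2) with $\eta_1$ of the stated form.

For $x\in D$, choose $a\in\partial_0D$ with $|a-x|\le2d(x)$. By Lemma
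\ref{near}, $|a'-x'|$ is comparable to $d'(x)$. Since
$|y-a|\le2e^{j_D(x,y)}|x-a|$ for $y\in D$, Lemma \ref{power} bounds
$|y'-x'|/d'(x)$ by a fixed power of $2e^{j_D(x,y)}$. The same holds with
$x$ and $y$ interchanged, and for $f^{-1}$. This proves \eqref{jj}. By
\eqref{inv}, the normalization affects only the constants.

Finally, let $f$ be FQC, and keep $x$ and $a$. By \cite[Section 5]{V1}, $f$
is QS on $B=\overline B(x,d(x)/4)$, quantitatively. If $|y-x|\ge d(x)/4$,
then $|y'-x'|/d'(x)$ is bounded below, because $f^{-1}$ is uniformly
continuous in the quasihyperbolic metrics. Thus $|y-x|$ is comparable to
$\max\{|x-a|,|y-a|\}$, and $|y'-x'|$ to $\max\{|x'-a'|,|y'-a'|\}$. Lemma
\ref{power} now gives the QS inequality for the triples $(x,y,z)$ with
$y,z$ outside the interior of $B$. If only one of $y,z$ lies in $B$,
compare both with a point of $\partial B$. So $f$ is QS, and therefore QM,
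on $\overline D$. \qed

\subsection{The proof of Corollary \ref{C1}}
In all three cases $D$ is tame, so \eqref{jj} holds. With the CQH property,
this shows that $D'$ is tame. If $k_D\le\varphi(j_D)$, it also gives
$k_{D'}\le M\varphi(\kappa j_{D'}+\kappa)+C$. This yields the second case,
and the third by Theorem \ref{U}. \qed

\section{The proof of Theorem \ref{T2}}\label{sec-4}

In this section $E=\ell^1$, with unit vectors $e_n$, and
$E_n=\operatorname{span}\{e_1,\dots,e_n\}$, $E_0=\{0\}$. The symbol $O(1)$
stands for a quantity bounded by an absolute constant.

The domain will be a union of balls, called rooms. Each of its points $x$
will carry two balls, namely $p(x)=(x,d_D(x))$ and a label $q(x)$. The pair
$(p(x),q(x))$ will determine $x$ up to bounded quasihyperbolic distance,
and $f$ will interchange $p$ and $q$.

\subsection{The space of balls}
On $\HH=E\times(0,\infty)$ put $\|(y,r)\|=|y|+|r|$. For $p=(y,r)$ and
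$q=(z,s)$ let
$$A(p,q)=|y-z|+\max\{r,s\},\qquad h(p,q)=\log\frac{A(p,q)^2}{rs}.$$
By Bonk and Schramm \cite[Section 7]{BS}, $h$ is a metric which is Gromov
hyperbolic with an absolute constant. Its balls are convex in $E\times\R$,
since $A^2$ is a convex function of $q$. Moreover,
\begin{equation}\label{below}
h((y_0,r_0),(y,r))=\log(r_0/r)+O(1)\quad\text{if }|y-y_0|+r\le10r_0 .
\end{equation}
For $0\le a\le h(p,q)$ and $A=A(p,q)$, put $\gamma_{pq}(a)=(y,re^a)$ if
$re^a\le A$, and $\gamma_{pq}(a)=(z,A^2e^{-a}/r)$ otherwise. This is a
geodesic from $p$ to $q$ up to an additive error $O(1)$. We use three
standard consequences of hyperbolicity. First, if $(q|\tilde q)_p$ denotes
the Gromov product, then
\begin{equation}\label{tree}
h(\gamma_{pq}(a),\gamma_{p\tilde q}(\tilde a))
=\max\{|a-\tilde a|,\ a+\tilde a-2(q|\tilde q)_p\}+O(1).
\end{equation}
Second, $h(\tilde p,\gamma_{pq}(a))\le\max\{h(\tilde p,p),h(\tilde p,q)\}
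+O(1)$. Third, if a set has diameter $\Delta$ and contains $p,q$ with
$h(p,q)\ge\Delta-1$, then it lies within $\Delta/2+O(1)$ of
$\gamma_{pq}(h(p,q)/2)$. We call such a point a \emph{center} of the set.

Let $o=(0,1)$ and $m(p)=\log(1+h(p,o))$. The function $m$ is $1$-Lipschitz.
Define
$$\Phi(p_0,q;p)=\gamma_{pq}(a),\qquad
a=\big(\min\{m(p_0),h(p_0,q)\}-h(p_0,p)\big)^+ .$$
Note that $a\le\min\{m(p),h(p,q)\}$.

\begin{lem}\label{Phi}
$(1)$ The distance between $\Phi(p_0,q;p)$ and
$\Phi(\tilde p_0,\tilde q;\tilde p)$ is at most
$$h(q,\tilde q)+O(1)\big(1+h(p_0,\tilde p_0)+h(p,\tilde p)\big).$$

$(2)$ If $h(p_0,p)=h(p_0,p_1)+h(p_1,p)+O(1)$ and $q_1=\Phi(p_0,q;p_1)$,
then $\Phi(p_1,q_1;p)$ is within $O(1)$ of $\Phi(p_0,q;p)$.
\end{lem}

\begin{proof}
(1) If only $q$ changes, then $|a-\tilde a|\le h(q,\tilde q)$ and
$$a+\tilde a-2(q|\tilde q)_p\le h(p,q)+h(p,\tilde q)-2(q|\tilde q)_p
=h(q,\tilde q),$$
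so \eqref{tree} applies. Changing $p_0$ and $p$ changes $a$ by at most
$2h(p_0,\tilde p_0)+h(p,\tilde p)$. Also $\gamma_{pq}$ and
$\gamma_{\tilde pq}$, traversed from $q$, stay within
$h(p,\tilde p)+O(1)$ of each other by \eqref{tree}.

(2) Write $q_1=\gamma_{p_1q}(a_1)$, so that $a_1\le m(p_1)$. Both points in
question have parameter $(a_1-h(p_1,p))^++O(1)$. Furthermore,
$$(q|q_1)_p\ge(q|q_1)_{p_1}-h(p_1,p)=a_1-h(p_1,p)+O(1).$$
Now use \eqref{tree}.
\end{proof}

\subsection{The construction of the domain}
Let $\Lambda\ge1$ be a constant to be fixed later, and let
$\eps=1/(100\Lambda)$. Until $\Lambda$ is fixed, all terms $O(1)$ are
independent of it. We shall choose a sequence of \emph{vertices}
$n=1,2,\ldots$. Each is either a \emph{door} or \emph{free}, and it carries
two balls
$$p_n=(x_n,r_n),\qquad q_n=(z_n,s_n),\qquad\text{with }x_n,z_n\in E_{n-1}.$$
We first describe the domain determined by any such finite or infinite
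sequence.

For a finite nonempty set $\sigma$ of vertices, put
$r_\sigma=\min_{i\in\sigma}r_i$. Let $T(\sigma)$ be the largest of the
numbers
$$\frac{r_i}2\ \ (i\text{ a door}),\qquad 4r_i\ \ (i\text{ free}),\qquad
100\|p_i-p_j\|,\qquad\frac{r_k\|q_i-q_j\|}{\Lambda s_l},$$
where $i,j,k,l\in\sigma$. A \emph{weight} is a nonzero finitely supported
vector $w=\sum w_ne_n$ with $w_n\ge0$; its support is denoted by
$\sigma(w)$. Put
\begin{gather*}
\bar p(w)=(x(w),r(w))=\sum\frac{w_n}{|w|}p_n,\qquad
\bar q(w)=(z(w),s(w))=\sum\frac{w_n}{|w|}q_n,\\
c(w)=x(w)+w,\qquad
\varrho(w)=\eps r_{\sigma(w)}-\tfrac12\big(T(\sigma(w))-|w|\big)^+,\\
\delta_w(x)=\varrho(w)-|x-c(w)|,\qquad\rho(x)=\sup_w\delta_w(x)^+ .
\end{gather*}
The \emph{room} of $w$ is $B_w=\{\delta_w>0\}$, and
$D=\{\rho>0\}=\bigcup B_w$. We call $w$ \emph{active} if $\varrho(w)>0$.
In that case $|w|\ge(1-4\eps)T(\sigma(w))$, so for $i,j\in\sigma(w)$,
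\begin{equation}\label{act}
|w|\ge0.96\,T(\sigma(w))\ge0.48\,r_i,\qquad\|p_i-p_j\|\le|w|/50 .
\end{equation}
If $w$ is active and $w=w^-+w^+$, where $w^-\neq0$ is the projection of $w$
to some $E_n$, then \eqref{act} and the monotonicity of $T(\sigma)$ and
$r_\sigma$ give
\begin{equation}\label{trunc}
|x(w)-x(w^-)|\le|w^+|/50,\qquad\varrho(w)\le\varrho(w^-)+|w^+|/2 .
\end{equation}

\begin{lem}\label{stab}
For $x\in E_n$, only weights in $E_n$ are needed in the definition of
$\rho(x)$. The function $\rho$ is finite and $1$-Lipschitz, $\rho(0)=0$,
and $\rho(x-\rho(x)e_N)=0$ for $x\in E_{N-1}$. For an infinite sequence of
vertices, $\rho(x)=\dist(x,E\setminus D)$.
\end{lem}

\begin{proof}
Let $x\in E_n$, and split an active weight $w$ as above. If $w^-\ne0$, then
$x-c(w^-)$ and $w^+$ have disjoint supports, so \eqref{trunc} gives
$\delta_w(x)\le\delta_{w^-}(x)$. If $w^-=0$ and $i=\min\sigma(w)$, then
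$x-x_i$ and $w$ have disjoint supports. Hence
$|x-c(w)|\ge0.98|w|>\eps r_i$ and $\delta_w(x)<0$. This proves the first
assertion, and the next three follow. For $w\in E_N$ the $N$th coordinate
of $c(w)$ is nonnegative, so $\delta_w(x-te_N)=\delta_w(x)-t$ for
$x\in E_{N-1}$ and $t\ge0$. This gives $\rho(x-\rho(x)e_N)=0$. The last
assertion follows on $\bigcup E_n$, and then everywhere by continuity.
\end{proof}

Let $\A=\{(y,r)\in\HH:r\ge\rho(y)\}$. If $p,q\in\A$, then $\gamma_{pq}$
lies in $\A$. For $x\in D$ and an active weight $w$, put
\begin{gather*}
p(x)=(x,\rho(x)),\qquad p_w=(c(w),r(w)),\\
q_w=\big(z(w),\max\{s(w),\rho(z(w))\}\big),\qquad
\Phi_w(x)=\Phi(p_w,q_w;p(x)).
\end{gather*}
Then $p(x)$, $q_w$ and $\Phi_w(x)$ belong to $\A$. For $q^*\in\A$ we have
\begin{equation}\label{conv}
h(q_w,q^*)\le\max_{i\in\sigma(w)}h(q_i,q^*)+\log4 .
\end{equation}
Indeed, $h$-balls are convex, and $\rho(z(w))\le A(\bar q(w),q^*)$, so that
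$A(q_w,q^*)\le2A(\bar q(w),q^*)$.

We now choose the vertices recursively. By Lemma \ref{stab}, $\rho$ is
known on $E_{n-1}$ when vertex $n$ is chosen, and it does not change there
afterwards. Fix an enumeration of the finitely supported rational vectors.
\begin{itemize}
\item If $n=3j+1$, then $n$ is free, with $p_n=(0,e^j)$ and
$q_n=(0,(1+j)e^j)$.
\item If $n=3j+2$, then $n$ is a door. We let $x_n$ be the first unused
rational vector in $E_{n-1}$ with $\rho(x_n)>0$, and $p_n=p(x_n)$. We let
$q_n$ be a center of the nonempty bounded set
$$Q_n=\{\Phi_w(x_n):w\in E_{n-1},\ x_n\in B_w\}.$$
\item If $n=3j+3$, then $n$ is free, with $(p_n,q_n)=(q_{n-1},p_{n-1})$.
\end{itemize}
The points $x_n$ belonging to doors are dense in $D$. All vertices satisfy
$x_n,z_n\in E_{n-1}$ and
\begin{equation}\label{vert}
p_n,q_n\in\A,\qquad h(p_n,q_n)\le m(p_n)+O(1).
\end{equation}
For the third type we used that $h(p,q)\le m(p)+O(1)$ implies
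$m(p)\le m(q)+O(1)$.

\subsection{Several lemmas}

\begin{lem}\label{nb}
Let $w,u$ be active weights whose supports meet. If
\begin{equation}\label{close}
|w-u|\le4\eps\max\{r_{\sigma(w)},r_{\sigma(u)}\},
\end{equation}
then $h(\Phi_w(x),\Phi_u(x))=O(1)$ for all $x\in D$. Condition
\eqref{close} holds if $B_w\cap B_u\ne\emptyset$.
\end{lem}

\begin{proof}
Let $k$ be a common vertex and $S=\max\{|w|,|u|\}$. The probability vectors
$w/|w|$ and $u/|u|$ differ by at most $2|w-u|/S$. Subtracting $p_k$ from
each $p_i$ and using \eqref{act}, we get
$$\|\bar p(w)-\bar p(u)\|\le|w-u|/25 .$$
Thus $|c(w)-c(u)|\ge0.96|w-u|$, which proves the last assertion. Under
\eqref{close} we also get $\|p_w-p_u\|\le\frac12\max\{r(w),r(u)\}$, so
$h(p_w,p_u)=O(1)$.

Next let $s=\max\{s(w),s(u)\}$. By the definition of $T$ and \eqref{act},
$\|q_i-q_k\|\le2\Lambda Ss/r_k$ for $i\in\sigma(w)\cup\sigma(u)$. Since
$|w-u|\le4\eps r_k$, it follows that
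$$\|q_w-q_u\|\le2\|\bar q(w)-\bar q(u)\|\le32\eps\Lambda s\le s/2 .$$
Hence $h(q_w,q_u)=O(1)$, and Lemma \ref{Phi}(1) applies.
\end{proof}

\begin{lem}\label{cons}
There is an absolute constant $C_1$ such that
$h(\Phi_w(x),\Phi_u(x))\le C_1$ whenever $x\in B_w\cap B_u$.
\end{lem}

\begin{proof}
We use induction on the largest vertex of $\sigma(w)\cup\sigma(u)$. In the
proof, the terms $O(1)$ are independent of $C_1$. By Lemma \ref{nb} we may
assume that the supports are disjoint, and that
$i=\min\sigma(w)>\min\sigma(u)$. Write $u=v+u^+$, where $v\neq0$ is the
projection of $u$ to $E_{i-1}$. The vectors $x_i-c(v)$, $w$ and $u^+$ have
disjoint supports. So \eqref{act} and \eqref{trunc} give
$$|x_i-c(v)|+0.98(|w|+|u^+|)\le|c(w)-c(u)|
<\eps r_i+\varrho(v)+|u^+|/2 .$$
Since $\eps r_i\le0.03|w|$, we obtain
\begin{equation}\label{door}
0.95|w|+0.48|u^+|<\delta_v(x_i)\le\min\{r_i,\ \eps r_{\sigma(v)}\}.
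\end{equation}
This has three consequences.

First, $v$ is active and $|u-v|\le3\eps r_{\sigma(v)}$. By Lemma \ref{nb},
$\Phi_u(x)$ is within $O(1)$ of $\Phi_v(x)$.

Second, $|w|\le2r_i$. Hence $T(\sigma(w))\le3r_i$, while $r_k\ge0.9r_i$ for
$k\in\sigma(w)$. So every $k\in\sigma(w)$ is a door, and $p_k$ and $p_w$
are within $O(1)$ of $p_i$. Moreover,
$\delta_v(x_k)\ge\delta_v(x_i)-|w|/50>0$, so that $\Phi_v(x_k)\in Q_k$.

Third, $|x_i-c(v)|+r_i\le4\eps r(v)$, while $|x-x_i|\le3r_i$ and
$\rho(x)\le4r_i$. By \eqref{below},
\begin{equation}\label{add}
h(p_v,p(x))=h(p_v,p_i)+h(p_i,p(x))+O(1).
\end{equation}

Let $q^*=\Phi_v(x_i)\in\A$ and $k\in\sigma(w)$. By the induction
hypothesis, $Q_k$ has diameter at most $C_1$. So its center $q_k$ is within
$C_1/2+O(1)$ of $\Phi_v(x_k)$, and hence of $q^*$. By \eqref{conv} the same
holds for $q_w$. Lemma \ref{Phi}(1) now shows that $\Phi_w(x)$ is within
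$C_1/2+O(1)$ of $\Phi(p_i,q^*;p(x))$. By \eqref{add} and Lemma
\ref{Phi}(2), the latter point is within $O(1)$ of $\Phi_v(x)$. Altogether,
$$h(\Phi_w(x),\Phi_u(x))\le C_1/2+O(1),$$
which closes the induction if $C_1$ is large enough.
\end{proof}

For each $x\in D$, choose a room $B_w$ containing $x$ and put
$$q(x)=\Phi_w(x),\qquad F(x)=(p(x),q(x)).$$
We give $\HH\times\HH$ the maximum metric, again denoted by $h$. If
$|x-y|\le\rho(x)/2$, then some room contains both $x$ and $y$. So Lemmas
\ref{cons} and \ref{Phi} give
\begin{equation}\label{Lip}
h(F(x),F(y))=O(1)\qquad\text{for }|x-y|\le\rho(x)/2 .
\end{equation}
Also, $F(x_i)$ is within $O(1)$ of $(p_i,q_i)$ for every door $i$.

The balls $U_i=B(x_i,r_i/1000)$, where $i$ runs over the doors, cover $D$.
If $U_i\cap U_j\ne\emptyset$, then $100\|p_i-p_j\|\le0.4\max\{r_i,r_j\}$,
and $h(q_i,q_j)=O(1)$ by \eqref{Lip}. The last bound is independent of
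$\Lambda$. We can therefore fix the absolute constant $\Lambda$ so that
\begin{equation}\label{tiny}
T(\sigma)=\tfrac12\max_{i\in\sigma}r_i\qquad\text{whenever }
\bigcap_{i\in\sigma}U_i\ne\emptyset .
\end{equation}
Let $(\nu_i)$ be a locally finite partition of unity on $D$ subordinate to
$(U_i)$, and put $\nu(x)=\sum\nu_i(x)e_i$.

\begin{lem}\label{mid}
Suppose that the pairs $(p_i,q_i)$, $i\in\sigma$, have mutual distances at
most $R$. Then $T(\sigma)\le K(R)r_\sigma$. If $\sigma(w)=\sigma$ and
$T(\sigma)\le|w|\le Kr_\sigma$, then $\rho(c(w))\ge\eps r_\sigma$ and
$h(F(c(w)),(p_i,q_i))\le C(R,K)$ for $i\in\sigma$.
\end{lem}

\begin{proof}
The first assertion is clear from the definition of $T$. Next,
$$\eps r_\sigma=\varrho(w)\le\rho(c(w))\le r_i+2|w| .$$
So $p(c(w))$ and $p_w$ are at bounded distance from $p_i$. By \eqref{conv},
$q_w$ is at bounded distance from $q_i$. By \eqref{vert},
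$\Phi(p_i,q_i;p_i)$ is within $O(1)$ of $q_i$. Now apply Lemmas
\ref{Phi}(1) and \ref{cons}.
\end{proof}

\begin{lem}\label{hom}
Let $g_0,g_1$ be continuous maps of a topological space into $D$ with
$h(F\circ g_0,F\circ g_1)\le R$. Then they are homotopic in $D$ by a
homotopy whose tracks have quasihyperbolic length at most $C(R)$.
\end{lem}

\begin{proof}
For $y\in D$ put $w_y=\rho(y)\nu(y)$, and let $K\ge1$. Move $y$ along a
segment to $x(w_y)$, and then along the segment
$c(\lambda w_y)=x(w_y)+\lambda w_y$, $0<\lambda\le K$. Until $\lambda=2/3$
the point stays in $B(y,0.7\rho(y))$. For $\lambda\ge2/3$ we have
$|\lambda w_y|\ge T(\sigma(w_y))$ by \eqref{tiny}, and so
$\rho\ge\eps\rho(y)/2$ at the moving point.

Let $y$ and $z$ be the values of $g_0$ and $g_1$ at the same point. The
pairs $(p_i,q_i)$ with $i\in\sigma(w_y)\cup\sigma(w_z)$ have mutual
distances at most $R+O(1)$. Choose $K=K(R)$ so large that Lemma \ref{mid}
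applies to all the weights $K((1-\lambda)w_y+\lambda w_z)$,
$0\le\lambda\le1$. Their images under $c$ form a path from $c(Kw_y)$ to
$c(Kw_z)$. It has length at most $C(R)\rho(y)$, and $\rho\ge\rho(y)/C(R)$
on it. All these paths depend continuously on $y$ and $z$, because
$(\nu_i)$ is locally finite. Concatenating them gives the homotopy.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}
Lemma \ref{hom}, applied to constant maps, shows that $D$ is connected and
that $k_D(x,y)\le C(R)$ whenever $h(F(x),F(y))\le R$. By Lemma \ref{stab},
$0\notin D$ and $d_D=\rho$. Conversely, \eqref{Lip} bounds $h(F(x),F(y))$
in terms of $k_D(x,y)$.

Recall that for a door $i$ the vertex $i+1$ carries $(q_i,p_i)$. With a
large absolute constant $K$, define
$$g(x)=c\Big(K\Big(\sum_i\nu_i(x)s_i\Big)\sum_i\nu_i(x)e_{i+1}\Big).$$
By Lemma \ref{mid}, $g$ is a continuous map of $D$ into $D$, and $F(g(x))$
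is within $O(1)$ of $(q(x),p(x))$. Hence $k_D(g(x),g(y))=O(1)$ for
$k_D(x,y)\le1$, and $g$ satisfies the inequality in Lemma \ref{swindle}.
Also $F(g(g(x)))$ is within $O(1)$ of $F(x)$. By Lemma \ref{hom},
$g\circ g$ is boundedly homotopic to the identity. Lemma \ref{swindle} now
gives a CQH homeomorphism $f:D\to D$ with
\begin{equation}\label{flip}
h\big(p(f^{\pm1}(x)),q(x)\big)=O(1)\qquad(x\in D).
\end{equation}

Since $h(p(x),q(x))\le m(p(x))+O(1)$, and since
$A(p,q)\le e^{h(p,q)}r$ for $p=(y,r)$, we obtain
$$|f^{\pm1}(x)-x|\le O(1)\,\rho(x)\big(1+h(p(x),o)\big).$$
On bounded sets the right side is bounded, and it tends to $0$ with
$\rho(x)$. So $f$ and $f^{-1}$ extend continuously by the identity to the
finite boundary points. They also preserve bounded sets, and hence extend
continuously to $\infty$.

Finally, let $n=3j+1$ and $y=c(4r_ne_n)\in E_n$. By Lemma \ref{mid} and
\eqref{flip}, $\rho(y)$ is comparable to $e^j$, and $\rho(f(y))$ to
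$(1+j)e^j$. In particular, $\infty\in\partial D$. By Lemma \ref{stab}, the
points $a=y-\rho(y)e_{n+1}$ and $b=y-\rho(y)e_{n+2}$ lie on $\partial D$.
For $Q=(a,y,b,\infty)$ we have $\tau(Q)=1/2$, whereas
$$\tau(fQ)=\frac{|a-f(y)|}{|a-b|}\ge\frac{\rho(f(y))}{2\rho(y)}
\longrightarrow\infty\qquad(j\to\infty).$$
Thus $f$ is not QM rel $\partial D$. \qed

\section{The proof of Theorem \ref{T3}}\label{sec-5}

The domain $D'$ will be a smooth version of V\"ais\"al\"a's broken tube
\cite{VB}, and $D$ will be its inverted exterior.

Let $E=L^2(\R)\oplus L^2(0,\infty)$, with points $(y,z)$. Translates of a
suitable Gaussian form a smooth curve $\gamma$ in the first summand with
$\langle\gamma(s),\gamma(t)\rangle=e^{-(s-t)^2}$. The distance
$|\gamma(s)-\gamma(t)|$ is comparable to $\min\{|s-t|,1\}$. By Taylor's
formula, for $v\perp\gamma'(t)$,
$$|\langle v,\gamma(s)-\gamma(t)\rangle|\le O(1)\,|v|\,
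|\gamma(s)-\gamma(t)|^2 .$$
Put $\delta(x)=\dist(x,\gamma(\R))$. It follows that there is $a>0$ such
that the points with $\delta(x)\le4a$ are exactly the points
$x=\gamma(t)+v$ with $v\perp\gamma'(t)$ and $|v|\le4a$. This representation
is unique, $\delta(x)=|v|$, and $\gamma(t)$ and $v$ are Lipschitz functions
of $x$. Let
$$D'=\{\delta<2a\},\qquad G=\{\delta>2a\}.$$
The domain $D'$ is bounded. A path in $D'$ from $\gamma(0)$ to $\gamma(t)$
has length at least a fixed multiple of $|t|$. So $D'$ is not uniform.

\begin{lem}
The set $G$ is a uniform domain.
\end{lem}

\begin{proof}
We have $d_G=\delta-2a$ and $\delta(y,z)^2=\delta(y,0)^2+|z|^2$. From
$x\in G$, move with unit speed in the direction of $v$ as long as
$\delta<3a$. Then increase $|z|$ along a ray, keeping $y$ fixed. The
resulting path satisfies $d_G(x(s))\ge(d_G(x)+s)/6$. Hence
$$k_G(x,x(s))\le6\log(1+s/d_G(x)).$$

Let $x_1,x_2\in G$ and $r=|x_1-x_2|$. By Theorem \ref{U}, it suffices to
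treat the case $d_G(x_i)\le2r$, and to bound $k_G(x_1(s),x_2(s))$ for some
$s$ comparable to $r$. If $r$ is less than a small constant $r_0$, take
$s=4r$. Both paths are still radial, and $v/|v|$ is Lipschitz. So
$|x_1(s)-x_2(s)|\le2r$, while $d_G(x_i(s))\ge4r$. If $r\ge r_0$, take
$s=Kr$ with a large constant $K$. Then the second components of the points
$x_i(s)$ have norms between $Kr/2\ge4a$ and $2Kr$. These points can be
joined by a path of length $O(1)Kr$ on which $|z|\ge Kr/2$, and hence
$d_G\ge Kr/4$.
\end{proof}

Let $u(x)=(x-\gamma(0))/|x-\gamma(0)|^2$ and $D=u(G\cup\{\infty\})$. By
\eqref{inv}, $u(G)$ is uniform. The bounded domain $D$ is obtained from it
by adjoining an isolated boundary point, so $D$ is uniform too.

The reflection $R(\gamma(t)+v)=\gamma(t)+(4a-|v|)v/|v|$ maps
$S=\{2a\le\delta\le3a\}$ homeomorphically onto $\{a\le\delta\le2a\}$, and
it fixes $\partial D'$ pointwise. We put $f=R\circ u^{-1}$ on $u(S)$. It
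remains to extend $f$ to a homeomorphism between
$$X=u(\{\delta\ge3a\}\cup\{\infty\})\quad\text{and}\quad
X'=\{\delta\le a\}.$$
Both sets are manifolds. Their boundaries in $E$ are collared, and so are
$Z$-sets. The set $X'$ deforms onto $\gamma(\R)$, so it is contractible. To
contract $\{\delta\ge3a\}\cup\{\infty\}$, first translate the function
$z\in L^2(0,\infty)$ continuously to the right by one unit. Then add
$\lambda\chi_{(0,1)}$ to it and let $\lambda$ increase to $\infty$. Neither
$\delta$ nor the norm decreases in this process, so it is a contraction to
$\infty$. Theorem \ref{top}(4) therefore provides the extension, and we
obtain a homeomorphism $f:\overline D\to\overline{D'}$ with $f(D)=D'$.

For $x\in S$ and $b\in\partial D'$,
$$|R(x)-x|=2(\delta(x)-2a)\le2\min\{|x-b|,|R(x)-b|\}.$$
Hence $1/3\le|R(x)-b|/|x-b|\le3$. As $u$ is bilipschitz on $S$, the
inequalities of Theorem \ref{T3} hold on $u(S)$. For $x\in X$ and
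$b\in\partial D$, both $|x-b|$ and $|f(x)-f(b)|$ lie between fixed positive
constants. This completes the proof. \qed

\end{document}
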